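# Brittenham's persistent laminations by two gluings

Claude

*Autonomous unpublished manuscript*

**Abstract.** To an incompressible Seifert surface $F$ in $S^3$, Brittenham associated a lamination $\mathcal L_F$ and an infinite class of knots. He proved that $\mathcal L_F$ is essential in the exterior of each of these knots and in all of its non-trivial Dehn fillings. We give a short proof which treats the exterior and the fillings together. In every case, the exterior of the branched surface carrying $\mathcal L_F$ is built from three pieces by two gluings along $\pi_1$-injective surfaces.

*Keywords:* essential lamination, Seifert surface, Dehn surgery, strong Property P.

## §0. Introduction

A closed orientable 3-manifold which contains an essential lamination is covered by $\mathbb R^3$ [GO]. A lamination in a knot exterior is *persistent* if it is essential there and in every non-trivial Dehn filling. It then shows that all of these fillings are covered by $\mathbb R^3$, that is, that the knot has *strong Property P*. Laminations were used to establish this property for non-torus 2-bridge knots by Delman [De] and Naimi [Na], for most arborescent knots by Wu [Wu1], and for non-torus alternating knots by Delman and Roberts [DR].

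Brittenham [Br2], generalizing an example of Oertel studied in [Br1], built a persistent lamination from any incompressible Seifert surface. He records that Oertel also found the construction. Hirasawa and Kobayashi [HK] carried the idea over to other branched surfaces.

The proof in [Br2] first identifies the exterior of the branched surface by a sutured manifold argument. It then proves essentiality in the knot exterior, by simplifying the intersections of a compressing disk with two given disks. For the fillings, it quotes a theorem of Menasco [Me] to get incompressibility, and studies a punctured sphere to get irreducibility. These last two steps can be replaced by Wu's two-annulus theorem [Wu2, Theorem 1.8]. That theorem still takes essentiality in the knot exterior as its hypothesis, and has its own analysis of compressing and $\partial$-compressing disks.

In this paper we prove the whole theorem at once. We draw the branched surface so that its exterior can be read off directly. We then split that exterior along a twice-punctured copy of $F$. One side does not depend on the filling. The other is a thickened surface with the surgered neighborhood of the knot attached along an annulus. The standard gluing lemma for $\pi_1$-injective surfaces, applied twice, finishes the proof. Neither Menasco's theorem nor Wu's is needed, and the only cut-and-paste left is the innermost circle in that lemma.

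Several ingredients are borrowed. The construction, and the checks (1)–(4) in §2, come from [Br1] and [Br2]. The sphere in the second lemma of §3 is the closing step of Brittenham's incompressibility argument. The enlarged neighborhood $J$ of the knot is the one Wu uses in [Wu2], following Menasco's two-annulus condition. Our contribution is the model in §2 and the splitting in §3.

## §1. The motivating example

Oertel's example is the case where $F$ is a disk. As we will see in §2, the exterior of the branched surface is then $D^2\times[0,1]$ with one 1-handle attached to the top and another to the bottom. The horizontal boundary consists of two once-punctured tori $R_+$ and $R_-$. Form a knot from the cores of the handles and two vertical arcs.

Fatten this knot until it fills both handles, obtaining a solid torus $J$. What remains is (pair of pants)$\,\times I$, which can be absorbed into a collar of $R_+$. So the exterior is just $R_+\times I$ with $J$ attached along an annulus, whose core $\mu$ is a meridian of $J$.

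The group $\pi_1R_+$ is free on $\mu$ and one other element $t$. Surgery of slope $p/q$ replaces $J$ by a solid torus whose core $v$ satisfies $\mu=v^q$, and the group of the exterior becomes
$$\langle \mu,t,v\mid \mu=v^q\rangle .$$
Surgery has adjoined a $q$-th root of $\mu$, and $\pi_1R_+$ injects exactly when $q\neq0$.

For other surfaces and other knots, the piece that remains need not be a product. But it is still attached along a single $\pi_1$-injective surface, and that will be enough.

## §2. The construction

Let $F$ be a Seifert surface for a knot $K\subset S^3$, and let $M_F$ be the exterior of a regular neighborhood of $F$. The suture, an annulus following $K$, divides $\partial M_F$ into two copies $F_+,F_-$ of $F$. The surface $F$ is incompressible when both are incompressible in $M_F$. We allow $F$ to be a disk.

Thicken a collar $C$ of $K$ in $F$ to the positive side, obtaining a solid torus
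$$Q=\{(\theta,x,z):\ \theta\in\mathbb R/6\mathbb Z,\ 0\le x,z\le3\},$$
with $Q\cap F=C=\{z=0\}$ and $K=\{x=3,\ z=0\}$. Think of $Q$ as a circular corridor with floor $C$ and inner wall $\{x=0\}$. Taking $|\theta|\le3$, put $\rho=\sqrt{\theta^2+z^2}$.

The *door* is the half-disk $\{x=0,\ \rho\le1\}$ in the inner wall. It is framed by the solid arch
$$H=\{x\le1,\ 1\le\rho\le2\}\subset Q,$$
which stands on two *feet*, the components of $H\cap C$. Define $B_F$ to be $F\cup\partial Q\cup\partial H$ with the interiors of the door and the two feet removed.

This is the branched surface of [Br2]. Indeed, $F\cup\partial H$ without the interiors of the feet is a surface $F'$, namely $F$ with a tube added parallel to an arc of $K$. The curve
$$\gamma=\{x=0,\ \rho=2\}\cup\{x=z=0,\ |\theta|\ge2\}$$
on $F'$ goes over the tube and then follows the rest of $K$. The remainder of $B_F$ is an annulus $E\subset\partial Q$, which starts at $K$, climbs the outer wall, crosses the ceiling, and comes down the inner wall to $\gamma$. Thus $B_F$ is $F'$ with its boundary drawn out along $E$ and glued to $\gamma$.

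The transverse orientation of $F$ extends over $B_F$, pointing out of $H$ along the tube and into $Q$ along $E$. We smooth along $\gamma$ compatibly with it. This puts the cusp outside $Q$, between $E$ and the positive side of $F'$.

Let $M_B=S^3\setminus\operatorname{int}N(B_F)$. It contains the meridian disks
$$D_+=Q\cap\{\theta=3\},\qquad D_-=H\cap\{\theta=0\}$$
of the corridor and the arch.

**Proposition.** *Cutting $M_B$ along $D_+\cup D_-$ gives a manifold $M$ homeomorphic to $M_F$. The homeomorphism takes $\partial_vN(B_F)$ to the suture, and both copies of $D_\pm$ into $F_\pm$.*

*Proof.* Cut along the door and the feet as well. Four pieces result. Three are balls: the two halves of $H$, and $\overline{Q\setminus H}$ cut along $D_+$, which is a box with a groove in it.

The fourth piece is the exterior of $F\cup Q$, which we identify with $M_F$ by flattening $Q$ onto $C$. On its boundary, the cusp is parallel to $K$ across $E$. We may therefore take the cusp as the suture, with $F_-$ the union of $E$ and the underside of $F$. The door then lies in $F_+$, and the feet lie in $F_-$.

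To recover $M$, each ball is glued back along just one of these three disks. This changes neither the manifold nor its suture. The copies of $D_+$ are on the ball glued along the door, and those of $D_-$ are on the balls glued along the feet. ∎

From now on we regard $F_\pm$ as lying in $\partial M$. Thus
$$M_B=M\cup h_+\cup h_-,$$
where $h_\pm=D_\pm\times[-1,1]$ is a 1-handle with both ends on $F_\pm$. The horizontal boundary $\partial_hN(B_F)$ has two components $R_\pm$, each obtained by adding a tube to $F_\pm$.

The curve $\gamma$ does not separate $F'$, since it crosses $\partial D_-$ once. So cutting $B_F$ along $\gamma$ leaves a connected surface $S$, with three boundary circles $c_0,c_1,c_2$. With suitable numbering, $N(B_F)$ is obtained from $S\times[0,1]$ by gluing $c_1\times[0,1]$ and $c_2\times[0,1]$ into $c_0\times[0,1]$, using the maps $t\mapsto t/3$ and $t\mapsto(t+2)/3$ on the fibers. These maps carry the middle-thirds Cantor set $\Lambda$ onto its two halves. Hence $S\times\Lambda$ closes up to a lamination $\mathcal L_F$, fully carried by $B_F$.

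**Theorem** (Brittenham [Br2]). *Let $F$ be an incompressible Seifert surface, and let $K'$ be any knot in the interior of $M_B$ which meets each of $D_+$ and $D_-$ transversely in one point. Then $B_F$ and $\mathcal L_F$ are essential in the exterior of $K'$, and in every manifold obtained by non-trivial Dehn surgery on $K'$. In particular, $K'$ has strong Property P.*

Such knots exist because $M$ is connected. Tying local knots in any one of them gives infinitely many knot types.

Let $Y$ be the exterior of $K'$ or one of its non-trivial fillings, and put $W=Y\setminus\operatorname{int}N(B_F)$. We use two results of Gabai and Oertel [GO]. The first is the one on universal covers quoted in §0, which gives the last sentence of the theorem. The second is their criterion for essentiality (see also [Li, Proposition 1.1] and [Wu2, §1]). It says that $B_F$, and any lamination it fully carries, is essential in $Y$ provided that:

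1. $B_F$ fully carries a lamination;
2. $B_F$ has no disk of contact;
3. $B_F$ carries no sphere or torus;
4. $W$ contains no monogon;
5. $W$ is irreducible;
6. $\partial_hN(B_F)$ and $\partial Y$ are incompressible in $W$.

We have just seen (1).

For (2) and (3), take a compact surface in $N(B_F)$, transverse to the fibers, with $k\ge0$ boundary circles, all in $\partial_vN(B_F)$. Since $S$ is connected, the surface meets all fibers over the interior of $S$ in the same number $w$ of points. Counting at $\gamma$ gives $w=2w+k$. So $w=0$, and the surface is empty.

For (4), a fiber of $\partial_vN(B_F)$ has one end in $R_+$ and the other in $R_-$, so no arc in the horizontal boundary joins its ends.

Conditions (5) and (6) are proved in the next section.

## §3. Persistence

We begin by recalling the standard gluing lemma.

**Gluing Lemma.** *Let $Y_1,Y_2$ be compact, connected, orientable, irreducible 3-manifolds, glued along a compact connected surface $\Sigma$ which lies in the boundary of each and has $\partial\Sigma\ne\emptyset$. If $\Sigma$ is $\pi_1$-injective in both, then $Y_1\cup Y_2$ is irreducible, and each $Y_i$ is $\pi_1$-injective in it.*

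*Proof.* By van Kampen's theorem the group of the union is an amalgamated free product, and the factors of such a product embed. Now let a sphere meet $\Sigma$ transversely. A circle of intersection which is innermost on the sphere bounds a disk in some $Y_i$, and so bounds a disk in $\Sigma$. The two disks cobound a ball in $Y_i$, and an isotopy across this ball reduces the number of circles. The sphere can therefore be moved into one $Y_i$, where it bounds a ball. ∎

We may assume that $K'$ meets each handle $h_\pm$ in its core. The rest of $K'$ consists of two arcs $\alpha_1,\alpha_2$ in $M$. Because $K'$ is a single circle, each of them has one end in $F_+$ and the other in $F_-$.

Thicken these arcs to disjoint solid tubes $N(\alpha_i)\subset M$ whose end disks are the attaching disks of the handles. Then
$$J=h_+\cup N(\alpha_1)\cup h_-\cup N(\alpha_2)$$
is a solid torus with core $K'$. Its boundary is a union of four meridional annuli: $A_\pm\subset R_\pm$ on the handles, and $T_i$ on the tubes $N(\alpha_i)$. Put
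$$X=\overline{M_B\setminus J},\qquad P_\pm=\overline{R_\pm\setminus A_\pm}.$$
So $X$ is $M$ with the two arcs drilled out, and $P_\pm$ is $F_\pm$ with two disks removed.

**Lemma.** *$X$ is irreducible, and $P_+$ and $P_-$ are $\pi_1$-injective in $X$.*

*Proof.* The set $S^3\setminus M$ is a neighborhood of $B_F\cup D_+\cup D_-$ and is connected. Hence $S^3\setminus X$ is connected too. By Alexander's theorem a sphere in $X$ bounds a ball on each side in $S^3$. One of these balls contains $S^3\setminus X$, so the other lies in $X$.

Let $\Delta$ be a properly embedded disk in $X$ with $\partial\Delta\subset P_+$. Since $F_+$ is incompressible in $M$, the curve $\partial\Delta$ bounds a disk $\Delta'\subset F_+$. Suppose that $\Delta'$ contains an end of some $\alpha_i$. Close $\alpha_i$ up to a loop by an arc in $S^3\setminus M$. The other end of $\alpha_i$ is in $F_-$, so this loop crosses the sphere $\Delta\cup\Delta'$ exactly once, which is impossible in $S^3$. Hence $\Delta'\subset P_+$.

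Thus $P_+$ is incompressible in $X$, and so it is $\pi_1$-injective by the Loop Theorem [He, Chapter 4]. The same argument applies to $P_-$. ∎

Drilling out $K'$, or doing surgery on it, alters only the interior of $J$. Therefore
$$W=X\cup_{T_1\cup T_2}V,$$
where $V$, which replaces $J$, is $T^2\times I$ in the first case and a solid torus in the second. Either way $V$ is irreducible.

Let $\mu$ be the core of $A_+$, a meridian of $J$. In the first case, $\mu$ is a primitive element of $\pi_1V=\mathbb Z^2$. After $p/q$ surgery, it is $q$ times a generator of $\pi_1V=\mathbb Z$, and $q\ne0$. So $\mu$ always has infinite order in $\pi_1V$.

Attach a collar $R_+\times[0,1]$ to the outside of $W$, along $R_+=R_+\times\{0\}$. This does not change $W$. We now assemble the three pieces in a different order.

*First gluing.* Let
$$Z=(R_+\times[0,1])\cup_{A_+}V .$$
Both pieces are irreducible. The annulus $A_+$ is $\pi_1$-injective in $R_+$, since its core is non-separating, and we have just seen that it is $\pi_1$-injective in $V$. By the Gluing Lemma, $Z$ is irreducible, and $R_+$ and $V$ are $\pi_1$-injective in $Z$.

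*Second gluing.* The remaining piece $X$ meets $Z$ in
$$P=P_+\cup T_1\cup T_2 ,$$
which is just $P_+$ with collars added to two of its boundary circles. This surface is $\pi_1$-injective in $X$ by the Lemma. It is also $\pi_1$-injective in $Z$, because $P_+$ is obtained by cutting $R_+$ along an essential curve, so that
$$\pi_1P=\pi_1P_+\hookrightarrow\pi_1R_+\hookrightarrow\pi_1Z .$$
By the Gluing Lemma, $W=Z\cup_PX$ is irreducible, and $Z$ is $\pi_1$-injective in $W$.

This proves (5), and shows that $R_+$ and $V$ are $\pi_1$-injective in $W$. Exchanging $+$ and $-$ shows the same for $R_-$. If $\partial Y$ is non-empty, it is a boundary component of $V=T^2\times I$, so it too is $\pi_1$-injective. This proves (6), and with it the Theorem. ∎

## §4. Concluding remarks

The proof exhibits the group of the complementary region as
$$\pi_1W=\pi_1X\ *_{\pi_1P}\ \bigl(\pi_1R_+*_{\langle\mu\rangle}\pi_1V\bigr).$$
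As in §1, the slope enters only through the root of $\mu$ which is adjoined by the last factor.

The incompressibility of $F$ was used once, in the Lemma, and only for disks which miss $\alpha_1\cup\alpha_2$. So the Theorem holds for an arbitrary Seifert surface, provided that every compressing disk for $F_+$ or $F_-$ in $M$ meets $K'$. This condition is also necessary. A compressing disk for $F_\pm$ which misses $K'$ can be moved into $X$, where it compresses $P_\pm$, and hence $R_\pm$, in the knot exterior and in every filling.
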